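\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype,enumitem}
\usepackage{thmtools,thm-restate}
\usepackage{hyperref}

\declaretheorem{theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{ques}{Question}

\newcommand{\R}{\mathbb R}
\newcommand{\s}{\mathbb S}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\sgn}{sgn}

\title[Dimension-free volume and projection inequalities]
{Dimension-Free Volume and Projection Inequalities:\\
$L_p$-Sums and the Threshold $p=3/2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine for which $p$ the Dembo--Cover--Thomas inequality holds for
Firey sums of $L_p$-zonoids up to a constant independent of the dimension.
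Let $M_{n,p}$ be the least constant such that
\[
 \frac{|A|}{|P_{u^\perp}A|}\leq M_{n,p}\,
 \frac{|A\oplus_pB|}{|P_{u^\perp}(A\oplus_pB)|}
\]
for all $L_p$-zonoids $A,B\subset\R^n$ and all unit vectors $u$. We prove
that $M_{n,p}$ is bounded in $n$ if and only if $3/2<p\leq2$. Its growth is
polylogarithmic at $p=3/2$, polynomial for $p<3/2$, and of exact order
$n^{1/2-1/p}$ for $p>2$. The same range of $p$ characterizes the
dimension-free forms of the surface area inequality, of a Stam inequality
for arbitrarily many summands, and of the Pl\"unnecke--Ruzsa inequality.

The main step shows that, for $3/2<p\leq2$, all hyperplane projections of an
$L_p$-zonoid in Lewis position have comparable volume. For $1<p<3/2$ we
obtain the sharp polynomial substitute for this statement. In contrast, the
determinant-power analogue holds with a dimension-free constant only for
$p=2$.
\end{abstract}

\maketitle
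\tableofcontents

\section{Introduction}

In the dictionary between convex geometry and information theory, the ratio
of volume to surface area corresponds to the reciprocal of the Fisher
information. By Stam's inequality \cite{S-59}, the latter is superadditive
for sums of independent random vectors. This led Dembo, Cover, and Thomas
\cite{DCT-91} to ask whether
\begin{equation}\label{eq:DCT}
 \frac{|A+B|}{|\partial(A+B)|}\geq
 \frac{|A|}{|\partial A|}+\frac{|B|}{|\partial B|}
\end{equation}
for convex bodies $A,B\subset\R^n$. We write $|\cdot|$ both for volume in the
appropriate dimension and for the Euclidean norm.

Inequality \eqref{eq:DCT} is false for $n\geq3$ \cite{FGM-03}. Fradelizi,
Madiman, Meyer, and Zvavitch \cite{FMMZ-24} therefore considered it for
zonoids. They showed that, in this class, monotonicity of the ratio is
equivalent to an inequality for hyperplane projections and to the
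Pl\"unnecke--Ruzsa inequality
$|A|\,|A+B_1+B_2|\leq|A+B_1|\,|A+B_2|$. They also proposed versions for
$L_p$-sums and for sums of powers of determinants. Many of these statements
have recently been disproved by examples in low dimensions
\cite{FHMNWZ-26,FMNZ-26,S-26}.

The information-theoretic inequalities owe much of their use to being
independent of the dimension. A counterexample in a fixed dimension does not
tell us whether their geometric counterparts share this property up to a
constant factor. We settle this question for $L_p$-sums and for determinants,
for every exponent.

\subsection{Inequalities for \texorpdfstring{$L_p$}{Lp}-sums}
Let $p\geq1$. The Firey sum \cite{F-62} of two symmetric compact convex sets
is given in terms of support functions by $h_{A\oplus_pB}^p=h_A^p+h_B^p$. A
set $A\subset\R^n$ is an \emph{$L_p$-zonoid} if
\begin{equation}\label{eq:zonoid}
 h_A(\theta)^p=\int_{\s^{n-1}}|\ip\theta v|^p\,d\nu(v)
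\end{equation}
for a finite measure $\nu$, and an \emph{$L_p$-zonotope} if $\nu$ can be taken
finitely supported. For $n\geq2$ and $u\in\s^{n-1}$, put
\[
 R_A(u)=\frac{|A|}{|P_{u^\perp}A|},
\]
where $P_{u^\perp}$ is the orthogonal projection onto $u^\perp$. We set
$R_A(u)=0$ if $|A|=0$. Let $M_{n,p}$ be the least constant such that
\begin{equation}\label{eq:weak}
 R_A(u)\leq M_{n,p}\,R_{A\oplus_pB}(u)
\end{equation}
for all $L_p$-zonoids $A,B\subset\R^n$ and all $u\in\s^{n-1}$.

\begin{ques}\label{q:volume}
For which $p\geq1$ is $\sup_nM_{n,p}$ finite?
\end{ques}

The weak $L_p$ projection problem of Fradelizi, Manui, Ndiaye, and Zvavitch
\cite[Question~2]{FMNZ-26} asks whether $M_{n,p}=1$. The strong problem
\cite[Question~1]{FMNZ-26} asks whether $R_{A\oplus_pB}^p\geq R_A^p+R_B^p$.
Since \eqref{eq:weak} gives this inequality up to the factor $2M_{n,p}^p$,
Question~\ref{q:volume} is the dimension-free form of both problems.

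It was proved in \cite{FMMZ-24} that $M_{n,2}=1$ and that $M_{n,p}>1$ for
$p>2$. In \cite{FMNZ-26} it was shown that $M_{2,p}=1$ for $1\leq p\leq2$, that
$M_{n,p}>1$ for $n\geq4$ and $p$ close to $1$, and that the strong inequality
fails for all $1<p<2$. One always has $M_{n,p}\leq n$, because the mean chord
of a convex body in a given direction is at least $1/n$ times the longest
one.

We write $a\lesssim b$ if $a\leq Cb$ with $C$ depending only on $p$, and
$a\asymp b$ if $a\lesssim b\lesssim a$. Our main result reveals a transition
at $p=3/2$.

\begin{restatable}{theorem}{Main}\label{thm:main}
Let $n\geq2$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $3/2<p\leq2$, then $M_{n,p}\lesssim1$.
\item If $p=3/2$, then $(\log n)^{1/3}\lesssim M_{n,p}\lesssim(\log n)^{2/3}$.
\item If $1<p<3/2$, then $n^{\alpha_p}\lesssim M_{n,p}\lesssim n^{\beta_p}$,
where
\[
 \beta_p=\frac1{2p-1}-\frac12,\qquad
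 \alpha_p=\frac{2\beta_p}{p(5-2p)}\geq\frac{16}{25}\beta_p>0 .
\]
\item If $p>2$, then $M_{n,p}\asymp n^{1/2-1/p}$.
\end{enumerate}
\end{restatable}

The sequence $M_{n,1}$ is also unbounded, by Proposition~\ref{prop:det}
below. The answer to Question~\ref{q:volume} is therefore $3/2<p\leq2$. We do
not determine the exact order in (ii) and (iii), and we do not decide when the
constant in (i) equals one.

The same threshold governs the other inequalities mentioned above.

\begin{restatable}{theorem}{Equiv}\label{thm:equiv}
Let $p>1$. Each of the following inequalities holds with a constant
$C=C(p)$, in all dimensions and for all $L_p$-zonoids with nonempty interior,
if and only if $3/2<p\leq2$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item The Dembo--Cover--Thomas inequality
\[
 \frac{|A|}{|\partial A|}+\frac{|B|}{|\partial B|}
 \leq C\,\frac{|A\oplus_pB|}{|\partial(A\oplus_pB)|}.
\]
\item The Stam inequality, for every number $k$ of summands and every unit
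vector $u$,
\[
 \sum_{j=1}^kR_{A_j}(u)^2\leq C\,R_{A_1\oplus_p\cdots\oplus_pA_k}(u)^2 .
\]
\item The Pl\"unnecke--Ruzsa inequality
\[
 \frac{|A\oplus_pB_1\oplus_pB_2|}{|A\oplus_pB_1|}
 \leq\left(\frac{|A\oplus_pB_2|}{|A|}\right)^{C}.
\]
\end{enumerate}
\end{restatable}

\subsection{Projections in Lewis position}
An $L_p$-zonoid is in \emph{Lewis position} if \eqref{eq:zonoid} holds with a
measure satisfying $\int v\otimes v\,d\nu(v)=\mathrm{Id}$. Every $L_p$-zonoid
with nonempty interior has a linear image in this position \cite{L-78}. Let
$q=p/(p-1)$. The basic example is the ball $B_q^n$, whose hyperplane
projections were studied by Barthe and Naor \cite{BN-02}. Volume estimates in
Lewis position are well known, see \cite{LYZ-04}, but the volume itself varies
over an exponentially large range. We need the ratio $R_A$ up to a constant
factor. Put
\[
 \psi_p(n)=
 \begin{cases}
 n^{\beta_p},&1<p<3/2,\\
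 (\log n)^{2/3},&p=3/2,\\
 1,&3/2<p\leq2.
 \end{cases}
\]

\begin{restatable}{theorem}{Lewis}\label{thm:lewis}
Let $1<p\leq2$, and let $A\subset\R^n$ be an $L_p$-zonoid in Lewis position.
Then, for every $u\in\s^{n-1}$,
\[
 n^{-1/q}\lesssim\frac{|A|}{|P_{u^\perp}A|}\lesssim\psi_p(n)\,n^{-1/q}.
\]
For $p\neq3/2$, the order of the upper bound is optimal.
\end{restatable}

The exponent $3/2$ arises as follows. We express $1/R_A$ as an $L_1$ Fisher
information of the density proportional to $\exp(-\|x\|_A^q/q)$. Let $\Theta$
be the gradient of the potential at a random point, and let $v_i$ be the
generators of $A$. The corresponding $L_2$ Fisher information is the mean
effective resistance of a network whose conductances are proportional to
$|\ip\Theta{v_i}|^{p-2}$. We show that a linear functional of $\Theta$ is
smaller than $\varepsilon$ times its typical size with probability
$O(\varepsilon^{p-1})$. This bounds the means of the conductances precisely
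when $p-1>2-p$.

\subsection{Inequalities for determinants}
For $p>0$, a finite sequence $\mathcal U=(u_i)$ in $\R^n$, and
$v\in\s^{n-1}$, let
\[
 R^{(p)}_{\mathcal U}(v)=
 \frac{\sum_{|I|=n}|\det(u_i)_{i\in I}|^p}
 {\sum_{|I|=n-1}|\det(P_{v^\perp}u_i)_{i\in I}|^p},
\]
with the value zero if the denominator vanishes. Let $D_{n,p}\in[1,\infty]$ be
the least constant such that
$R^{(p)}_{\mathcal U}(v)\leq D_{n,p}R^{(p)}_{\mathcal U'}(v)$ whenever
$\mathcal U'$ is obtained by appending vectors to $\mathcal U$. The volume
formula for zonotopes gives $D_{n,1}=M_{n,1}$.

\begin{ques}\label{q:det}
For which $p>0$ is $\sup_nD_{n,p}$ finite?
\end{ques}

The pairs $(n,p)$ with $D_{n,p}=1$ are classified in \cite{FMNZ-26}, and
$D_{n,2}=1$ for all $n$ by \cite{FMMZ-24}. Two short computations show that
determinants behave differently from $L_p$-sums: the answer to
Question~\ref{q:det} is $p=2$ alone.

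\begin{restatable}{prop}{Det}\label{prop:det}
If $0<p<2$, then $D_{n,p}\gtrsim n^{(2-p)/(4-p)}$. If $p>2$, then
$D_{n,p}\gtrsim n^{p/2-1}$.
\end{restatable}

Section~\ref{sec:volume} treats $L_p$-sums. After introducing the Fisher
information, we construct the counterexamples, prove
Theorem~\ref{thm:lewis}, and deduce Theorems~\ref{thm:main}
and~\ref{thm:equiv}. Proposition~\ref{prop:det} is proved in
Section~\ref{sec:det}. Two scalar estimates are deferred to the appendix.

\section{The volume-to-projection ratio of
\texorpdfstring{$L_p$}{Lp}-zonoids}\label{sec:volume}

Throughout this section, $1<p<\infty$ and $q=p/(p-1)$. For $r>1$, define
\[
 d_r(a,b)=\frac{|a+b|^r-|a|^r}{r}-\sgn(a)|a|^{r-1}b,\qquad a,b\in\R .
\]
The following lemma is proved in Appendix~\ref{app}.

\begin{lemma}\label{lem:scalar}
For $r\in\{p,q\}$, $a\in\R$, and $b\neq0$,
\begin{equation}\label{eq:d}
 d_r(a,b)\asymp b^2\max(|a|,|b|)^{r-2}.
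\end{equation}
If $1<p<2$, then every real random variable $\xi$ satisfies
\begin{equation}\label{eq:Ed}
 \E\,d_p(\xi,b)\lesssim
 b^2\int_{|b|}^\infty\PP(|\xi|\leq\eta)\,\eta^{p-3}\,d\eta .
\end{equation}
\end{lemma}

\subsection{The ratio as a Fisher information}
Let $A\subset\R^n$ be an $L_p$-zonoid with nonempty interior, and let
$\|\cdot\|_A$ be the norm with unit ball $A$. The functions
\[
 \Psi_A(\theta)=\frac{h_A(\theta)^p}p,\qquad
 \Phi_A(x)=\frac{\|x\|_A^q}q
\]
are Legendre transforms of each other. By \eqref{eq:zonoid}, $\Psi_A$ is
strictly convex and of class $C^1$. Hence so is $\Phi_A$, and
$\nabla\Phi_A=(\nabla\Psi_A)^{-1}$. Let $X$ be a random vector with density
proportional to $e^{-\Phi_A}$, and set
\[
 \Theta_A=\nabla\Phi_A(X),\qquad N_A(w)=\E|\ip{\Theta_A}w|,\qquad w\in\R^n .
\]
We drop the subscript when $A$ is fixed. For $w\neq0$, the derivative
$\partial_w\Phi$ has exactly one zero on each line parallel to $w$. Thus
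$\ip\Theta w\neq0$ almost surely, and $N$ is a norm.

Integration by parts gives
\begin{equation}\label{eq:ibp}
 \E\bigl[\ip\Theta w\,g(X)\bigr]=\E\,\partial_wg(X)
\end{equation}
whenever $g$ is locally Lipschitz on lines parallel to $w$, and $g$ and
$\partial_wg$ grow at most polynomially. In particular,
$\E\,h_A(\Theta)^p=\E\ip\Theta X=n$.

Two invariance properties follow from the definition. First,
$N_{TA}(Tw)=N_A(w)$ for every invertible linear map $T$. Second, if $A$ and
$A'$ span complementary orthogonal subspaces, then the density associated with
$A\oplus_pA'$ is a product, and so
\begin{equation}\label{eq:product}
 N_{A\oplus_pA'}(w)=N_A(w)\qquad\text{for }w\in\operatorname{span}A .
\end{equation}

Fix a unit vector $w$. For $y\in w^\perp$, let $x_y$ be the minimizer of $\Phi$
on $y+\R w$, so that $\Phi(x_y)=\Phi_{P_{w^\perp}A}(y)$. Put
\begin{gather*}
 \varphi_y(s)=\Phi(x_y+sw)-\Phi(x_y),\qquad
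 \ell(y,r)=|\{s:\varphi_y(s)\leq r\}|,\\
 Z(y)=\int_\R e^{-\varphi_y(s)}\,ds=\int_0^\infty\ell(y,r)e^{-r}\,dr .
\end{gather*}
Let $Y$ be a random vector in $w^\perp$ with density proportional to
$e^{-\Phi(x_y)}$. For $A=B_q^n$, the formula for $N_A$ below is the projection
formula of \cite{BN-02}. The moment estimate is a form of Berwald's inequality
\cite{B-47}.

\begin{lemma}\label{lem:fisher}
With this notation,
\[
 N_A(w)=\frac2{\E Z(Y)}=\frac{\kappa_n}{R_A(w)},\qquad
 \kappa_n=\frac{2\,\Gamma(1+\frac{n-1}q)}{q^{1/q}\,\Gamma(1+\frac nq)}
 \asymp n^{-1/q}.
\]
Moreover, $\E Z(Y)^2\leq2(\E Z(Y))^2$.
\end{lemma}

\begin{proof}
Since $\int|\varphi_y'|e^{-\varphi_y}=2$, Fubini's theorem gives
\[
 N_A(w)=\frac{2\int_{w^\perp}e^{-\Phi(x_y)}\,dy}{\int_{\R^n}e^{-\Phi}}
 =\frac2{\E Z(Y)}.
\]
The second formula follows by applying the identity
$\int e^{-\Phi_A}=q^{n/q}\Gamma(1+n/q)|A|$ in dimensions $n$ and $n-1$.

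Let $\mathcal E$ be a standard exponential variable independent of $Y$, and
put $L=\ell(Y,\mathcal E)$. The point $(Y,\Phi(x_Y)+\mathcal E)$ has a
log-concave density on the projection of the epigraph of $\Phi$ along $w$. The
variable $L$ is the length of the chord of the epigraph over this point, and
is therefore a concave function of it. By Pr\'ekopa's theorem on marginals of
log-concave functions \cite{P-73}, $G(t)=\PP(L\geq t)$ is log-concave on
$[0,\infty)$. As $G(0)=1$, we have $G(s+t)\leq G(s)G(t)$. Integration over
$s,t\geq0$ gives $\E L^2\leq2(\E L)^2$. Finally, $Z(Y)=\E[L\mid Y]$.
\end{proof}

Consequently,
\begin{equation}\label{eq:M}
 M_{n,p}=\sup\frac{N_{A\oplus_pB}(u)}{N_A(u)},
\end{equation}
where $A$ has nonempty interior. By \eqref{eq:product}, $M_{n,p}$ is
nondecreasing in $n$. By continuity of volume, the supremum may be restricted
to $L_p$-zonotopes.

Suppose now that $A$ is an $L_p$-zonotope with nonzero generators $v_i$, that
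is, $h_A(\theta)^p=\sum_i|\ip\theta{v_i}|^p$. Then
\[
 \Phi(x)=\min\Bigl\{\frac1q\sum_i|t_i|^q:\ \sum_it_iv_i=x\Bigr\},
\]
and the minimizer satisfies
$\sgn(t_i)|t_i|^{q-1}=\ip{\nabla\Phi(x)}{v_i}$. Let $(t_i)$ be the minimizer
for $x=x_y$. Since $\ip{\nabla\Phi(x_y)}w=0$, the linear terms in the next sum
cancel, and we obtain
\begin{equation}\label{eq:line}
 \varphi_y(s)=\min\Bigl\{\sum_id_q(t_i,\tau_i):\ \sum_i\tau_iv_i=sw\Bigr\}.
\end{equation}

\subsection{Counterexamples outside the range
\texorpdfstring{$3/2<p\leq2$}{3/2<p<=2}}
For $p\leq3/2$, we start from a body made of $m$ planar pieces with a common
direction $u$. The pieces in which a random point lies close to the axis
$\R u$ make the chords in this direction unusually long.

\begin{lemma}\label{lem:long}
Let $1<p\leq3/2$ and $m\geq3$. Define $A_0\subset\R^m\times\R$ by
\[
 h_{A_0}(a,b)^p=\frac12\sum_{j=1}^m\bigl(|a_j+b|^p+|a_j-b|^p\bigr),
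\]
and let $u=(0,1)$. Then $N_{A_0}(u)\lesssim m^{-1/(2p-1)}$ if $p<3/2$, and
$N_{A_0}(u)\lesssim(m\log m)^{-1/2}$ if $p=3/2$.
\end{lemma}

\begin{proof}
Here $q\geq3$, and
\[
 \Phi(y,s)=\min\Bigl\{\frac1{2q}\sum_j
 \bigl(|y_j+\tau_j|^q+|y_j-\tau_j|^q\bigr):\ \sum_j\tau_j=s\Bigr\}.
\]
The coordinates of $Y$ are independent, with density proportional to
$e^{-|t|^q/q}$. Let $\eta=m^{-1/(q+1)}$ if $q>3$, and
$\eta=(m\log m)^{-1/4}$ if $q=3$. Choose
\[
 \tau_j=\eta^{q-1}\max(|Y_j|,\eta)^{2-q}\in(0,\eta],\qquad T=\sum_j\tau_j .
\]
By \eqref{eq:d}, $d_q(Y_j,\pm\tau_j)\lesssim\eta^{q-1}\tau_j$. Hence
$\varphi_Y(T)\lesssim\eta^{q-1}T$. By convexity,
$\varphi_Y(s)\lesssim\eta^{q-1}s$ on $[0,T]$, and thus
\[
 Z(Y)\gtrsim\min(T,\eta^{1-q}).
\]
We have $\E\tau_j\gtrsim\eta^2$ if $q>3$, and
$\E\tau_j\gtrsim\eta^2\log(1/\eta)$ if $q=3$. In both cases,
$\E T\gtrsim\eta^{1-q}\geq1$. Since $\operatorname{Var}T\leq\eta\,\E T$, the
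Paley--Zygmund inequality gives $\PP(T\geq\E T/2)\gtrsim1$.
Lemma~\ref{lem:fisher} now yields $N_{A_0}(u)\lesssim\eta^{q-1}$. This is the
claim, because $(q-1)/(q+1)=1/(2p-1)$.
\end{proof}

Adding a Euclidean ball to each piece makes the exceptional pieces rarer.

\begin{prop}\label{prop:lower}
The lower bounds in Theorem~\ref{thm:main} hold.
\end{prop}

\begin{proof}
\textbf{Case 1: $1<p\leq3/2$.}
Let $k$ be the least integer with $k(p-1)>1$. Since $M_{n,p}\geq1$ is
nondecreasing, it suffices to consider $n=km+1$ with $m\geq3$. Write
$\theta=(a_1,\ldots,a_m,b)$, where $a_j=(a_{j1},a_j')\in\R\times\R^{k-1}$, and
let $u$ be the last basis vector. For $K\geq1$ and $\varepsilon>0$, define
$L_p$-zonoids $A$, $B$, and $A_K$ by
\begin{align*}
 h_A(\theta)^p&=h_{A_0}\bigl((a_{j1})_j,b\bigr)^p
 +\varepsilon^p\sum_j|a_j'|^p,\qquad
 h_B(\theta)^p=K^p\sum_j|a_j|^p,\\
 h_{A_K}(\theta)^p&=h_{A_0}\bigl((a_{j1})_j,b\bigr)^p+K^p\sum_j|a_j|^p .
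\end{align*}
By \eqref{eq:product}, $N_A(u)=N_{A_0}(u)$. Moreover, $A\oplus_pB\to A_K$ as
$\varepsilon\to0$. Therefore,
\begin{equation}\label{eq:ratio}
 M_{n,p}\geq N_{A_K}(u)/N_{A_0}(u).
\end{equation}

We apply the notation of Lemma~\ref{lem:fisher} to $A_K$ and $u$. By symmetry,
$x_Y=(Y,0)$ and $\nabla\Phi(x_Y)=(a,0)$ for a random vector $a$. For $b>0$,
Fenchel's inequality at the points $(a,\pm b)$ gives
$\varphi_Y(s)\geq b|s|-S$, where
\[
 S=\Psi(a,b)-\Psi(a,0)
 =\frac12\sum_j\bigl(d_p(a_{j1},b)+d_p(a_{j1},-b)\bigr).
\]
Hence $\ell(Y,r)\leq2(r+S)/b$, and
\begin{equation}\label{eq:NK}
 N_{A_K}(u)\geq\frac b{1+\E S}.
\end{equation}

We next estimate the distribution of $a_{j1}$. Let
$\Psi_1(\zeta)=(|\zeta|^p+K^{-p}|\zeta_1|^p)/p$ for
$\zeta=(\zeta_1,\zeta')\in\R^k$, and let $\Phi_1$ be its Legendre transform.
The law of $Ka_j$ is the image under $\nabla\Phi_1$ of the probability measure
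proportional to $e^{-\Phi_1}$. It does not charge $\{\zeta_1=0\}$, and off
this hyperplane its density is
\[
 \frac{\det\nabla^2\Psi_1(\zeta)\,e^{-(p-1)\Psi_1(\zeta)}}{\int e^{-\Phi_1}}.
\]
The denominator is $\gtrsim1$, because $\Phi_1(x)\leq|x|^q/q$. Also,
\[
 \nabla^2\Psi_1(\zeta)\leq
 |\zeta|^{p-2}\,\mathrm{Id}+K^{-p}|\zeta_1|^{p-2}\,e_1\otimes e_1 .
\]
The density is thus at most a constant multiple of
\[
 \Bigl(|\zeta'|^{(p-2)k}+K^{-p}|\zeta_1|^{p-2}|\zeta'|^{(p-2)(k-1)}\Bigr)
 e^{-|\zeta'|^p/q}.
\]
By the choice of $k$, we have $(2-p)k<k-1$, so this expression is integrable
in $\zeta'$. Hence $Ka_{j1}$ has density $\lesssim1+K^{-p}|\zeta_1|^{p-2}$, and
\[
 \PP(|a_{j1}|\leq\eta)\lesssim K\eta+K^{-1}\eta^{p-1}.
\]
In \eqref{eq:Ed}, we use this bound for $\eta\leq1/K$ and the trivial bound for
$\eta>1/K$. We obtain
\[
 \E S\lesssim
 \begin{cases}
 m\bigl(K^{2-p}b^2+K^{-1}b^{2p-1}\bigr),&p<3/2,\\[2pt]
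 mb^2\bigl(K^{1/2}+K^{-1}\log_+\frac1{Kb}\bigr),&p=3/2.
 \end{cases}
\]
For $p<3/2$, take
\[
 K=m^{\frac{3-2p}{p(5-2p)}},\qquad b=(K/m)^{\frac1{2p-1}}.
\]
Then $mK^{2-p}b^2=mK^{-1}b^{2p-1}=1$. By \eqref{eq:ratio}, \eqref{eq:NK}, and
Lemma~\ref{lem:long}, $M_{n,p}\gtrsim K^{1/(2p-1)}=m^{\alpha_p}$. For $p=3/2$,
take $K=(\log m)^{2/3}$ and $b=m^{-1/2}(\log m)^{-1/6}$. Again
$\E S\lesssim1$, and we get $M_{n,p}\gtrsim(\log m)^{1/3}$.

\smallskip
\textbf{Case 2: $p>2$.}
Let $A=B_2^n$ and $B=K(B_2^n\cap u^\perp)$. By Lemma~\ref{lem:fisher},
$N_A(u)\asymp n^{1/2-1/q}=n^{1/p-1/2}$. Contracting $u^\perp$ by the factor
$K$ does not change $N_{A\oplus_pB}(u)$. As $K\to\infty$, the contracted body
converges to $(B_2^n\cap u^\perp)\oplus_p[-u,u]$. By \eqref{eq:product}, the
value of $N(u)$ for this limit depends only on $p$. Thus
$M_{n,p}\gtrsim n^{1/2-1/p}$.
\end{proof}

\subsection{Estimates in Lewis position}
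We need two lemmas, both valid in any position. The first is a small-ball
estimate whose constant does not depend on the dimension or on the body.

\begin{lemma}\label{lem:small}
Let $1<p\leq2$, and let $A$ be an $L_p$-zonotope with nonempty interior. Then,
for $w\neq0$ and $\eta>0$,
\[
 \PP\bigl(|\ip\Theta w|\leq\eta\bigr)\lesssim\bigl(\eta/N(w)\bigr)^{p-1}.
\]
\end{lemma}

\begin{proof}
We may assume that $|w|=1$. Since $q\geq2$, estimate \eqref{eq:d} gives
$d_q(a,\lambda b)\lesssim|\lambda|^qd_q(a,b)$ for $|\lambda|\geq1$. By
\eqref{eq:line},
\[
 \varphi_y(\lambda s)\lesssim|\lambda|^q\varphi_y(s),\qquad|\lambda|\geq1 .
\]
Write $Z=Z(y)$. For $s>0$ we have $Z\geq se^{-\varphi_y(s)}$, and so
$\varphi_y(eZ)\geq1$. Combining these facts with convexity, we find
$c=c(p)>0$ such that
\[
 |\varphi_y'(s)|\geq\frac{\varphi_y(s)}{|s|}\geq c\,\frac{|s|^{q-1}}{Z^q},
 \qquad0<|s|\leq eZ .
\]
Put $\rho=(\eta Z/c)^{p-1}$. The set $\{s:|\varphi_y'(s)|\leq\eta\}$ is an
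interval containing $0$. If $\rho<e$, the last inequality shows that it is
contained in $[-\rho Z,\rho Z]$. The conditional density of $X$ on $y+\R w$ is
at most $1/Z$. Hence
\[
 \PP\bigl(|\ip\Theta w|\leq\eta\bigm|P_{w^\perp}X=y\bigr)\leq2\rho,
\]
and this bound is trivial when $\rho\geq e$.

The law of $P_{w^\perp}X$ has density $Z(y)/\E Z(Y)$ with respect to the law
of $Y$. By Lemma~\ref{lem:fisher},
\[
 \E Z(P_{w^\perp}X)=\frac{\E Z(Y)^2}{\E Z(Y)}\leq2\,\E Z(Y)=\frac4{N(w)}.
\]
We conclude by Jensen's inequality, since $p-1\leq1$.
\end{proof}

Inserting Lemma~\ref{lem:small} into \eqref{eq:Ed}, and writing
$\sigma=N(w)$, we obtain for $b\neq0$
\begin{equation}\label{eq:cost}
 \E\,d_p\bigl(\ip\Theta w,b\bigr)\lesssim
 \begin{cases}
 \sigma^{1-p}|b|^{2p-1},&1<p<3/2,\\
 \sigma^{-1/2}b^2\bigl(1+\log_+(\sigma/|b|)\bigr),&p=3/2,\\
 \sigma^{p-2}b^2,&3/2<p\leq2.
 \end{cases}
\end{equation}
In the last two cases, the integral is split at $\eta=\sigma$. For $p=2$, the
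bound is immediate from $d_2(a,b)=b^2/2$.

The second lemma is an inequality of Cram\'er--Rao type. It shows that if $N$
is small in $r$ independent directions, then $\Psi$ has large convexity defect
in $r$ dual directions. Its proof uses a triangular construction in the spirit
of Knothe \cite{K-57}. Put
\[
 \Delta(\theta,f)=\Psi(\theta+f)-\Psi(\theta)-\ip f{\nabla\Psi(\theta)}.
\]

\begin{lemma}\label{lem:CR}
Let $p>1$, and let $A$ be an $L_p$-zonoid with nonempty interior. Suppose that
the nonzero vectors $w_1,\ldots,w_r$ and the vectors $f_1,\ldots,f_r$ satisfy
\[
 \ip{f_j}{w_j}\geq4N(w_j),\qquad\ip{f_l}{w_j}=0\quad\text{for }l>j .
\]
If $\varepsilon_1,\ldots,\varepsilon_r$ are independent symmetric signs,
independent of $\Theta$, then
\[
 \E\,\Delta\Bigl(\Theta,\sum_{j=1}^r\varepsilon_jf_j\Bigr)\geq r .
\]
\end{lemma}

\begin{proof}
The matrix $(\ip{f_l}{w_j})$ is triangular and invertible. Hence
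$F=\operatorname{span}(w_1,\ldots,w_r)$ has dimension $r$, and $P_{F^\perp}x$
together with the numbers $\ip{f_j}x$ form a system of linear coordinates.
Let $X'$ be a conditionally independent copy of $X$ given $P_{F^\perp}X$, so
that $X-X'\in F$. By \eqref{eq:ibp}, $\E\ip{P_F\Theta}X=r$ and
$\E[P_F\Theta\mid P_{F^\perp}X]=0$. Therefore,
\begin{equation}\label{eq:two}
 \E\bigl[\Phi(X')-\Phi(X)-\ip\Theta{X'-X}\bigr]=r .
\end{equation}

We construct the signs from $X'$. Let $z_j=\ip{f_j}{X'}$, let $m_j$ be the
conditional median of $z_j$ given $P_{F^\perp}X',z_{j+1},\ldots,z_r$, and put
$\varepsilon_j=\sgn(z_j-m_j)$. Given these variables, $\varepsilon_j$ is
symmetric and $\varepsilon_{j+1},\ldots,\varepsilon_r$ are determined. Thus
$(\varepsilon_j)_j$ is uniform on $\{-1,1\}^r$ conditionally on
$P_{F^\perp}X'$. As it is a function of $X'$, it is independent of $X$.

As a function of $X'$, the median $m_j$ is invariant under translation along
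$w_j$. We apply \eqref{eq:ibp} in this direction to the truncation of
$z_j-m_j$ at the levels $\pm\eta$, and obtain
\[
 \ip{f_j}{w_j}\,\PP(|z_j-m_j|<\eta)\leq\eta\,N(w_j).
\]
Since $\E\,\varepsilon_jm_j=0$, it follows that
\[
 \E\,\varepsilon_jz_j=\E|z_j-m_j|\geq\int_0^4(1-\eta/4)\,d\eta=2 .
\]
Hence $f=\sum_j\varepsilon_jf_j$ satisfies $\E\ip f{X'}\geq2r$, while
$\E\ip fX=0$.

Finally, $\Phi(X')\geq\ip{\Theta+f}{X'}-\Psi(\Theta+f)$ by Fenchel's
inequality, while $\Phi(X)=\ip\Theta X-\Psi(\Theta)$ and
$X=\nabla\Psi(\Theta)$. Consequently,
\[
 \Phi(X')-\Phi(X)-\ip\Theta{X'-X}\geq\ip f{X'-X}-\Delta(\Theta,f).
\]
Taking expectations and using \eqref{eq:two}, we get
$r\geq2r-\E\,\Delta(\Theta,f)$.
\end{proof}

\begin{prop}\label{prop:lewis}
Let $1<p\leq2$, and suppose that
\[
 h_A(\theta)^p=\sum_ic_i|\ip\theta{u_i}|^p,\qquad
 \sum_ic_i\,u_i\otimes u_i=\mathrm{Id},
\]
where the sums are finite, $c_i>0$, and $u_i\in\s^{n-1}$. Then, for every
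$w\in\s^{n-1}$,
\[
 \frac1{\psi_p(n)}\lesssim N(w)\leq
 \bigl(\E\ip\Theta w^2\bigr)^{1/2}\leq(p-1)^{-1/p}.
\]
\end{prop}

\begin{proof}
Write $\theta_i=\ip\Theta{u_i}$ and $\sigma_i=N(u_i)$. Note that
$\sum_ic_i=n$ and
\begin{equation}\label{eq:Delta}
 \Delta(\Theta,f)=\sum_ic_i\,d_p\bigl(\theta_i,\ip f{u_i}\bigr).
\end{equation}

We begin with the upper bound. Since $p\leq2$, the function $\Psi$ is strongly
convex on bounded sets, so $\nabla\Phi$ is locally Lipschitz. Almost surely all
$\theta_i$ are nonzero, and then $\nabla^2\Phi(X)=W^{-1}$, where
\[
 W=(p-1)\sum_ic_i|\theta_i|^{p-2}\,u_i\otimes u_i .
\]
For $\zeta\in\R^n$, the Cauchy--Schwarz inequality gives
\[
 \ip\zeta w^2=\Bigl(\sum_ic_i\ip\zeta{u_i}\ip w{u_i}\Bigr)^2
 \leq\frac{\ip{W\zeta}\zeta}{p-1}\sum_ic_i\ip w{u_i}^2|\theta_i|^{2-p}.
\]
Taking $\zeta=W^{-1}w$, and using \eqref{eq:ibp} with $g=\partial_w\Phi$, we
obtain
\[
 \E\ip\Theta w^2=\E\ip{W^{-1}w}w
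 \leq\frac1{p-1}\sum_ic_i\ip w{u_i}^2\,\E|\theta_i|^{2-p}.
\]
Let $\Lambda^2$ be the maximum of the left-hand side over $w\in\s^{n-1}$. By
Jensen's inequality, $\Lambda^2\leq\Lambda^{2-p}/(p-1)$, which is the upper
bound.

We turn to the lower bound.

\smallskip
\textbf{Case 1: $3/2\leq p\leq2$.}
Let $\delta$ be the minimum of $N$ on $\s^{n-1}$, attained at $w$, and put
$a_i=|\ip w{u_i}|$. Then $\sum_ic_ia_i^2=1$ and
$\delta\leq\sigma_i\lesssim1$. We apply Lemma~\ref{lem:CR} with $r=1$, $w_1=w$,
and $f_1=4\delta w$, together with \eqref{eq:Delta} and \eqref{eq:cost}. For
$p>3/2$, this gives
\[
 1\lesssim\delta^2\sum_ic_ia_i^2\sigma_i^{p-2}\leq\delta^p,
\]
as required. For $p=3/2$, it gives, with a sufficiently large constant $C$,
\[
 1\lesssim\delta^{3/2}\sum_{i:\,a_i\neq0}c_ia_i^2\log\frac C{\delta^2a_i^2}
 \leq\delta^{3/2}\log\frac{Cn}{\delta^2},
\]
by concavity of the logarithm. If $\delta\geq1/n$, we deduce that
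$\delta\gtrsim(\log n)^{-2/3}$. If $\delta<1/n$, then
$1\lesssim\delta^{3/2}\log(C/\delta^3)$, which forces $\delta\gtrsim1$.

\smallskip
\textbf{Case 2: $1<p<3/2$.}
Replacing every $\sigma_i$ by the minimum of $N$ would now lose a power of
$n$. We show instead that few generators have a small value of $\sigma_i$. Put
\[
 s=2p-1,\qquad\gamma=\frac{2s}{2-s}=\frac1{\beta_p},\qquad
 \gamma'=\frac{2(p-1)}{2-s}<\gamma,\qquad
 S=\sum_ic_i\sigma_i^{-\gamma'}<\infty .
\]
Fix $\delta>0$. Consider sequences of unit vectors $w_1,\ldots,w_r$ such that
$N(w_j)\leq\delta$ and each $w_j$ is at distance at least $1/2$ from the span
of its predecessors. Choose such a sequence, possibly empty, that cannot be
extended. Denote its length by $r=r(\delta)$ and its span by $F$. Put
$a_i=|P_Fu_i|$, so that $\sum_ic_ia_i^2=r$. If $\sigma_i\leq\delta$, then $u_i$
is at distance less than $1/2$ from $F$, and so $a_i^2\geq3/4$. Therefore,
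\begin{equation}\label{eq:mass}
 \mu(\delta):=\sum_{i:\,\sigma_i\leq\delta}c_i\leq\frac43\,r(\delta).
\end{equation}

Let $e_1,\ldots,e_r$ be the Gram--Schmidt orthonormalization of the sequence.
The vectors $f_j=8\delta e_j$ satisfy the hypotheses of Lemma~\ref{lem:CR}.
Since $s<2$, we have $\E|\sum_j\varepsilon_j\ip{e_j}{u_i}|^s\leq a_i^s$. Using
\eqref{eq:Delta}, \eqref{eq:cost}, and H\"older's inequality, we find
\[
 r\lesssim\delta^s\sum_ic_i\sigma_i^{1-p}a_i^s
 \leq\delta^s\,r^{s/2}S^{1-s/2}.
\]
Thus, for every $\delta>0$,
\begin{equation}\label{eq:rank}
 r(\delta)\lesssim\delta^\gamma S .
\end{equation}
By \eqref{eq:mass}, \eqref{eq:rank}, and the bound $\mu\leq n$, there is
$C=C(p)$ such that, for every $\delta_0>0$,
\[
 S=\gamma'\int_0^\infty\mu(\delta)\,\delta^{-\gamma'-1}\,d\delta
 \leq C\delta_0^{\gamma-\gamma'}S+n\,\delta_0^{-\gamma'}.
\]
Choosing $\delta_0$ with $C\delta_0^{\gamma-\gamma'}=1/2$, we get
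$S\lesssim n$. Finally, let $w\in\s^{n-1}$ and $\delta=N(w)$. Then
$r(\delta)\geq1$, so \eqref{eq:rank} gives
$N(w)\gtrsim n^{-1/\gamma}=n^{-\beta_p}$.
\end{proof}

We shall use Proposition~\ref{prop:lewis} in an invariant form. Let $A$ be an
$L_p$-zonotope whose generators $v_i$ span $\R^n$. Lewis's theorem \cite{L-78}
provides a Euclidean norm $|\cdot|_A$ such that the square of its dual norm is
\begin{equation}\label{eq:lewisnorm}
 Q_A(\theta)=\sum_i|v_i|_A^{p-2}\ip\theta{v_i}^2 .
\end{equation}
After a linear map that makes $|\cdot|_A$ the standard norm,
Proposition~\ref{prop:lewis} applies with $c_i=|v_i|^p$ and $u_i=v_i/|v_i|$.
Hence, for $1<p\leq2$ and all $w\in\R^n$,
\begin{equation}\label{eq:invariant}
 \frac{|w|_A}{\psi_p(n)}\lesssim N_A(w)
 \leq\bigl(\E\ip{\Theta_A}w^2\bigr)^{1/2}\lesssim|w|_A .
\end{equation}

\Lewis*

\begin{proof}
If $\nu$ is finitely supported, the estimates follow from
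Proposition~\ref{prop:lewis} and Lemma~\ref{lem:fisher}. In general, partition
the sphere into finitely many Borel sets of small diameter. By
Carath\'eodory's theorem, the restriction of $\nu$ to each of them can be
replaced by a finitely supported measure on its closure with the same second
moments. The resulting $L_p$-zonotopes are in Lewis position, and they converge
to $A$ as the diameters tend to zero.

Optimality is clear for $p>3/2$. For $p<3/2$, we may assume that $m=n-1\geq3$.
The body $A=2^{1/p}A_0$, with $A_0$ as in Lemma~\ref{lem:long}, has generators
$e_j\pm u$. Condition \eqref{eq:lewisnorm} is satisfied by
\[
 |(y,s)|_A^2=\frac{\lambda^{2-p}}2\Bigl(|y|^2+\frac{s^2}m\Bigr),\qquad
 \lambda^p=\frac{m+1}{2m},
\]
since every generator then has norm $\lambda$. Thus $|u|_A\asymp m^{-1/2}$,
and Lemma~\ref{lem:long} gives $N_A(u)\lesssim n^{-\beta_p}|u|_A$. After
putting $A$ in Lewis position, Lemma~\ref{lem:fisher} gives a direction in
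which the ratio is $\gtrsim n^{\beta_p-1/q}$.
\end{proof}

\subsection{The dimension-free inequalities}
It remains to use the fact that, for $p\leq2$, the norm $|\cdot|_A$ decreases
when generators are added. This is the monotonicity of Lewis weights observed
by Cohen and Peng \cite{CP-15}. We include the short argument.

\begin{lemma}\label{lem:mono}
Let $1<p\leq2$, and let $A,A'$ be $L_p$-zonotopes with nonempty interior. If
the list of generators of $A'$ contains that of $A$, then
$|w|_{A'}\leq|w|_A$ for all $w$.
\end{lemma}

\begin{proof}
Let $\lambda=\max_{w\neq0}|w|_{A'}/|w|_A$. Since $p\leq2$, formula
\eqref{eq:lewisnorm} gives $Q_{A'}\geq\lambda^{p-2}Q_A$. By duality,
$|w|_{A'}^2\leq\lambda^{2-p}|w|_A^2$ for all $w$. Thus
$\lambda^2\leq\lambda^{2-p}$, and so $\lambda\leq1$.
\end{proof}

\Main*

\begin{proof}
The lower bounds are given by Proposition~\ref{prop:lower}. For the upper
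bounds, we use \eqref{eq:M} with $L_p$-zonotopes $A,B$, and put
$A'=A\oplus_pB$. If $p\leq2$, then \eqref{eq:invariant} and
Lemma~\ref{lem:mono} give
\[
 N_{A'}(u)\lesssim|u|_{A'}\leq|u|_A\lesssim\psi_p(n)\,N_A(u).
\]
This proves (i), (ii), and (iii).

Let $p>2$. Then $d_q(a,b)\lesssim|b|^q$ by \eqref{eq:d}. Applied to $A'$,
formula \eqref{eq:line} yields $\varphi_y(s)\lesssim|s|^q\|u\|_{A'}^q$, and so
$Z(y)\gtrsim1/\|u\|_{A'}$. By Lemma~\ref{lem:fisher},
\[
 N_{A'}(u)\lesssim\|u\|_{A'}\leq\|u\|_A .
\]
Next, choose $f$ with $h_A(f)=1$ and $\ip fu=\|u\|_A$, and put
$\lambda=4N_A(u)/\|u\|_A$. We apply Lemma~\ref{lem:CR} to $A$ with $r=1$,
$w_1=u$, and $f_1=\lambda f$. Since
$d_p(a,b)\lesssim|a|^{p-2}b^2+|b|^p$, H\"older's inequality gives
\[
 1\lesssim\lambda^2\,\E\,h_A(\Theta_A)^{p-2}+\lambda^p
 \leq\lambda^2n^{1-2/p}+\lambda^p .
\]
Hence $\lambda\gtrsim n^{1/p-1/2}$, and
$N_{A'}(u)\lesssim n^{1/2-1/p}N_A(u)$.
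\end{proof}

\Equiv*

\begin{proof}
Suppose first that $3/2<p\leq2$. By approximation, we may assume that all
bodies are $L_p$-zonotopes.

By Cauchy's formula, $|\partial A|/|A|$ is the spherical average of $1/R_A$
times a constant depending only on $n$. Hence each term on the left of (a) is
at most $M_{n,p}\,|A\oplus_pB|/|\partial(A\oplus_pB)|$, and (a) follows from
Theorem~\ref{thm:main}.

For (b), let $A=A_1\oplus_p\cdots\oplus_pA_k$. By Lemma~\ref{lem:mono} and
\eqref{eq:lewisnorm}, $Q_A\geq\sum_jQ_{A_j}$. Since
$|u|_A^{-2}=\min\{Q_A(\theta):\ip\theta u=1\}$, we obtain
\[
 |u|_A^{-2}\geq\sum_j|u|_{A_j}^{-2}.
\]
By \eqref{eq:invariant} and Lemma~\ref{lem:fisher},
$R_A(u)\asymp\kappa_n/|u|_A$, and likewise for each $A_j$. This proves (b).

For (c), let $A_t=A\oplus_pt^{1/p}B_2$ and $A_t'=A_t\oplus_pB_1$, where
$0\leq t\leq1$. The function $\Phi_{A_t}$ is the Legendre transform of
$\Psi_A+t\Psi_{B_2}$, and the maximizer in its definition is unique. Hence
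$\partial_t\Phi_{A_t}(x)=-\Psi_{B_2}(\nabla\Phi_{A_t}(x))$. This derivative is
$O(|x|^q)$ uniformly in $t$, so we may differentiate $\int e^{-\Phi_{A_t}}$
under the integral sign. If $v_i$ are the generators of $B_2$, we get
\[
 \frac d{dt}\log|A_t|=\frac1p\sum_i\E|\ip{\Theta_{A_t}}{v_i}|^p,
\]
and the same formula holds for $A_t'$. By \eqref{eq:invariant},
Lemma~\ref{lem:mono}, and Jensen's inequality,
\[
 \E|\ip{\Theta_{A_t'}}{v_i}|^p\lesssim|v_i|_{A_t'}^p\leq|v_i|_{A_t}^p
 \lesssim N_{A_t}(v_i)^p\leq\E|\ip{\Theta_{A_t}}{v_i}|^p .
\]
Summing over $i$ and integrating over $t\in[0,1]$ proves (c).

Conversely, by Theorem~\ref{thm:main}, it suffices to show that each of the
three inequalities implies $\sup_nM_{n,p}<\infty$. By continuity, we may take
$B$ in \eqref{eq:weak} to have nonempty interior. For (b), the implication is
immediate. For (a), we use a degenerating linear map, as in \cite{FMMZ-24}. Let
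$T_\varepsilon$ fix $u^\perp$ and send $u$ to $\varepsilon u$. Then
$|T_\varepsilon A|=\varepsilon|A|$, and
$|\partial T_\varepsilon A|\to2|P_{u^\perp}A|$ as $\varepsilon\to0$. Applying
(a) to $T_\varepsilon A$ and $T_\varepsilon B$ therefore gives $M_{n,p}\leq C$.

Finally, assume (c). By continuity, it holds when $B_2$ is a segment
$J=[-\lambda u,\lambda u]$. Passing from a body $A$ to $A\oplus_pJ$ does not
change its projection onto $u^\perp$, and it replaces $\varphi_y$ by its
infimal convolution with $\chi(s)=|s/\lambda|^q/q$. The sublevel set of the
new function at height $r$ contains $\{\chi\leq r\}$ and is contained in
$\{\varphi_y\leq r\}+\{\chi\leq r\}$. Put $\omega=\frac12\int e^{-\chi}$. The
new value of $Z(y)$ thus lies between $2\omega$ and $Z(y)+2\omega$, and
Lemma~\ref{lem:fisher} gives
\[
 \omega N_A(u)\leq\frac{|A\oplus_pJ|}{|A|}\leq1+\omega N_A(u).
\]
Choose $\lambda$ so that $\omega N_A(u)=1$. Using the first inequality for
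$A\oplus_pB$ and the second for $A$, we obtain
\[
 \frac{N_{A\oplus_pB}(u)}{N_A(u)}
 \leq\frac{|A\oplus_pB\oplus_pJ|}{|A\oplus_pB|}
 \leq\left(\frac{|A\oplus_pJ|}{|A|}\right)^C\leq2^C .
\]
By \eqref{eq:M}, $M_{n,p}\leq2^C$ for every $n$.
\end{proof}

\section{Determinant inequalities: counterexamples in high dimensions}
\label{sec:det}

\Det*

\begin{proof}
\textbf{Case 1: $0<p<2$.}
Let $m=n-1$ and $v=e_n$, and let $\mathcal U$ consist of the vectors
$e_j\pm v$, $1\leq j\leq m$. A basis in $\mathcal U$ contains one full pair and
one vector from each of the other pairs, and its determinant is $\pm2$. The
denominator of $R^{(p)}_{\mathcal U}(v)$ equals $2^m$. Hence
$R^{(p)}_{\mathcal U}(v)=2^{p-1}m$.

Fix $1\leq k\leq m$, and append the vectors
$\lambda g_1,\ldots,\lambda g_{m-k}$, where the $g_i$ are independent standard
Gaussian vectors in $v^\perp$. As $\lambda\to\infty$, the ratio tends to
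$S_1/S_0$. Here $S_1$ and $S_0$ are the parts of the numerator and of the
denominator, at $\lambda=1$, given by the subsets containing all the $g_i$.
Almost surely, $S_0>0$.

By rotation invariance, there is $\gamma>0$ such that
\[
 \E|\det(x_1,\ldots,x_k,g_1,\ldots,g_{m-k})|^p
 =\gamma\,|x_1\wedge\cdots\wedge x_k|^p
\]
for all $x_1,\ldots,x_k\in v^\perp$. Thus $\E S_0=\gamma\binom mk2^k$. In $S_1$,
we choose $k+1$ vectors of $\mathcal U$. If they come from distinct pairs,
eliminating the last coordinate leaves $k$ vectors of the form
$e_j\pm e_{j_0}$, which span a parallelotope of volume $\sqrt{k+1}$. If they
contain exactly one full pair, the expected contribution is $2^p\gamma$. If
they contain two full pairs, it is zero. Therefore,
\begin{align*}
 \frac{\E S_1}{\E S_0}
 &=\frac{\binom m{k+1}2^{k+1}(k+1)^{p/2}+\binom mk\,k\,2^{k-1}2^p}
 {\binom mk2^k}\\
 &=2(m-k)(k+1)^{p/2-1}+2^{p-1}k .
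\end{align*}
For some realization of the $g_i$, we have $S_1/S_0\leq\E S_1/\E S_0$. With
$k=\lfloor m^{2/(4-p)}\rfloor$, this is $\lesssim m^{2/(4-p)}$, and the first
assertion follows.

\smallskip
\textbf{Case 2: $p>2$.}
Let $\mathcal U$ consist of $k$ independent standard Gaussian vectors $g_i$ in
$\R^n$. The $p$th absolute moments of Gaussian determinants of orders $n$ and
$n-1$ have quotient $\E|g_1|^p$. By the law of large numbers for
$U$-statistics, as $k\to\infty$,
\[
 \frac1k\,R^{(p)}_{\mathcal U}(e_n)\longrightarrow\frac{\E|g_1|^p}n
 \geq n^{p/2-1}
\]
almost surely. If we append $\lambda e_1,\ldots,\lambda e_{n-1}$ and let
$\lambda\to\infty$, the ratio tends to $\sum_{i\leq k}|\ip{g_i}{e_n}|^p$.
Divided by $k$, this sum converges to a constant depending only on $p$. Hence
$D_{n,p}\gtrsim n^{p/2-1}$.
\end{proof}

\appendix
\section{The scalar estimates}\label{app}

\begin{proof}[Proof of Lemma~\ref{lem:scalar}]
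Estimate \eqref{eq:d} is clear for $a=0$. Otherwise, by homogeneity and the
symmetry $(a,b)\mapsto(-a,-b)$, we may take $a=1$. The function
\[
 b\longmapsto\frac{d_r(1,b)}{b^2\max(1,|b|)^{r-2}}
\]
is continuous on $\R\setminus\{0\}$, and it is positive by strict convexity.
It tends to $(r-1)/2$ as $b\to0$ and to $1/r$ as $|b|\to\infty$. It is
therefore bounded above and below by positive constants.

For $1<p<2$, we have
\[
 \max(|\xi|,|b|)^{p-2}
 =(2-p)\int_{|b|}^\infty 1_{\{|\xi|\leq\eta\}}\,\eta^{p-3}\,d\eta .
\]
Taking expectations and using \eqref{eq:d} gives \eqref{eq:Ed}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BN-02}
F.~Barthe and A.~Naor,
\emph{Hyperplane projections of the unit ball of $\ell_p^n$},
Discrete Comput. Geom. \textbf{27} (2002), 215--226.

\bibitem{B-47}
L.~Berwald,
\emph{Verallgemeinerung eines Mittelwertsatzes von J.~Favard f\"ur positive
konkave Funktionen}, Acta Math. \textbf{79} (1947), 17--37.

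\bibitem{CP-15}
M.~B.~Cohen and R.~Peng,
\emph{$\ell_p$ row sampling by Lewis weights},
Proceedings of the 47th ACM Symposium on Theory of Computing, 2015, 183--192.

\bibitem{DCT-91}
A.~Dembo, T.~M.~Cover, and J.~A.~Thomas,
\emph{Information theoretic inequalities},
IEEE Trans. Inform. Theory \textbf{37} (1991), 1501--1518.

\bibitem{F-62}
W.~J.~Firey,
\emph{$p$-means of convex bodies}, Math. Scand. \textbf{10} (1962), 17--24.

\bibitem{FGM-03}
M.~Fradelizi, A.~Giannopoulos, and M.~Meyer,
\emph{Some inequalities about mixed volumes},
Israel J. Math. \textbf{135} (2003), 157--179.

\bibitem{FHMNWZ-26}
M.~Fradelizi, A.~Hubard, A.~Manui, C.~S.~Ndiaye, S.~Wang, and A.~Zvavitch,
\emph{Volume and projection inequalities I: Zonoids and Courtade's
conjecture}, arXiv:2608.12681 (2026).

\bibitem{FMMZ-24}
M.~Fradelizi, M.~Madiman, M.~Meyer, and A.~Zvavitch,
\emph{On the volume of the Minkowski sum of zonoids},
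J. Funct. Anal. \textbf{286} (2024), 110247.

\bibitem{FMNZ-26}
M.~Fradelizi, A.~Manui, C.~S.~Ndiaye, and A.~Zvavitch,
\emph{Volume and projection inequalities II: Determinants and $L_p$-sums},
arXiv:2608.24081 (2026).

\bibitem{K-57}
H.~Knothe,
\emph{Contributions to the theory of convex bodies},
Michigan Math. J. \textbf{4} (1957), 39--52.

\bibitem{L-78}
D.~R.~Lewis,
\emph{Finite dimensional subspaces of $L_p$},
Studia Math. \textbf{63} (1978), 207--212.

\bibitem{LYZ-04}
E.~Lutwak, D.~Yang, and G.~Zhang,
\emph{Volume inequalities for subspaces of $L_p$},
J. Differential Geom. \textbf{68} (2004), 159--184.

\bibitem{P-73}
A.~Pr\'ekopa,
\emph{On logarithmic concave measures and functions},
Acta Sci. Math. (Szeged) \textbf{34} (1973), 335--343.

\bibitem{S-26}
R.~Skorupinski,
\emph{Zonoid volumes are not log-submodular}, arXiv:2608.07702 (2026).

\bibitem{S-59}
A.~J.~Stam,
\emph{Some inequalities satisfied by the quantities of information of Fisher
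and Shannon}, Information and Control \textbf{2} (1959), 101--112.

\end{thebibliography}

\end{document}
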